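\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

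\title{A universal moment formula for holomorphic jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a jump-diffusion with holomorphic characteristics and generator $\A$, the series $\sum_n t^n\A^nf(x)/n!$ formally represents $\E_x[f(X_t)]$, but it typically diverges for every $t>0$. We construct explicit damping factors which make it converge to the expectation at every maturity. The factors do not depend on the process, the payoff, the starting point or the dimension. The result covers non-degenerate jump-diffusions on $\R^d$ with coefficients bounded in a complex strip, sums of squares of vector fields, and Wright--Fisher diffusions with general selection. No solution of an infinite dimensional equation is assumed to exist. Once one parameter is fixed, $N$ terms give an error $\exp(-c\log^2N)$, and no method using the same data does better, up to the value of $c$. We also show that the unsummed affine-holomorphic transform formula fails for all non-degenerate processes of this class and all non-constant bounded real exponents.
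\end{abstract}

\tableofcontents

\section{Introduction}

This article provides a formula for expected values of analytic functions of a jump-diffusion whose hypotheses can be read off the characteristics. Like the moment formula for polynomial processes \cite{CKT,FL}, it only requires applying the generator $\A$ repeatedly to the payoff $f$.

Cuchiero, Primavera and Svaluto-Ferro \cite{CPS} introduced \emph{holomorphic jump-diffusions} to carry the moment formula beyond polynomial processes. There $\A$ acts on the Taylor coefficients of $f$ as an infinite matrix $L$. Their \emph{holomorphic formula} computes $\E[f(X_t)]$ from the equation $\partial_t\mathbf c=L\mathbf c$, and their \emph{affine-holomorphic formula} computes $\log\E[e^{h(X_t)}]$ from an infinite Riccati system. Both are verification theorems: one needs a solution whose power series converges on the whole state space. For the linear equation this is checked in \cite{CPS} for finite Markov chains, L\'evy and affine processes, and a special family on $[0,1]$.

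The linear equation always has a formal solution, which leads to the series
\begin{equation}\label{eq:formal}
\sum_{n\ge0}\frac{t^n}{n!}\A^nf(x).
\end{equation}
This series is of no direct use. For Brownian motion and $f(x)=1/(1+x^2)$ we have $\A^nf(0)=(-1/2)^n(2n)!$, so it diverges for every $t>0$.

Our main result, Theorem~\ref{th:main}, shows that \eqref{eq:formal} nevertheless computes the expectation. We give explicit numbers $\theta_{N,n}(t)\in[0,1]$ such that
\begin{equation}\label{eq:intro}
\E[f(X_t)]=\lim_{N\to\infty}\sum_{n=0}^N\theta_{N,n}(t)\,\frac{t^n}{n!}\,\A^nf(x_0),\qquad t>0,
\end{equation}
for every \emph{admissible} jump-diffusion $X$ started at $x_0$ and every $f$ which is bounded and holomorphic within some distance of the state space. One array $\theta$ serves all these processes. Admissibility is a Cauchy estimate together with an integration by parts inequality. We verify it in Proposition~\ref{prop:examples} for
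\begin{itemize}
\item non-degenerate jump-diffusions on $\R^d$ whose drift, covariance and jump density are bounded and holomorphic in a strip, with jumps of any activity index below $2$;
\item degenerate diffusions on $\R^d$ whose drift is controlled by the noise, including all sums of squares of bounded holomorphic vector fields;
\item reversible diffusions on compact convex sets and their Girsanov transforms.
\end{itemize}
The convergence is faster than any power of $N$, and the rate $\exp(-c\log^2N)$, attained once one parameter is fixed, is optimal (Proposition~\ref{prop:lower}). For admissible diffusions we also obtain global componentwise solutions of the linear equation and, for real exponents, of the Riccati system.

The affine-holomorphic formula cannot hold in its original form on this class. Theorem~\ref{th:rigid} shows that, for a non-degenerate process and a non-constant bounded real $h$, the function $x\mapsto\E_x[e^{\lambda h(X_t)}]$ is not the exponential of an entire function for all $\lambda$ in a segment, once $t$ is small.

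Two cases are not settled. For degenerate diffusions with a drift transversal to the noise we obtain \eqref{eq:intro} only after an additional vanishing viscosity limit (Corollary~\ref{cor:visc}). Jumps along expanding maps, such as $x\mapsto2x$, are not covered.

Section~\ref{sec:prelim} fixes the setting and defines the damping factors. Sections~\ref{sec:holo} and~\ref{sec:affine} treat the linear and the exponential formula. The longer proofs are in the appendices, the last of which lists the classical results that we use.

\subsection{Relation to the literature}

Conditional formulas of the type considered in \cite{CPS} are also available for signature SDEs \cite{CST} and for their analogues with jumps \cite{CPS2}. Abi Jaber, Attal and Sotnikov \cite{AAS} solve the linear and Riccati equations for a class of functionals of the time-augmented Brownian signature. They show that complex zeros prevent a global expansion of the logarithm. Theorem~\ref{th:rigid} establishes this obstruction for variable coefficients and jumps, and its proof rests on Lelong's argument on omitted values \cite{Lel}.

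Truncations of \eqref{eq:formal} are a standard tool in econometrics \cite{AS}, and Kimmel \cite{Kim} obtains convergent expansions for certain classes of diffusions by transforming time. For the heat equation, Borel summability of \eqref{eq:formal} is due to Lutz, Miyake and Sch\"afke \cite{LMS}, and Costin, Park and Takei \cite{CPT} treat variable coefficients in one dimension. For semibounded symmetric operators, the role of the growth $(2n)!$ is known from the theory of Stieltjes vectors \cite{Nus,MM}. We are not aware of an earlier summation theorem which allows arbitrary dimension, non-reversible dynamics, jumps and degeneracy, or which identifies the optimal rate.

Our proof borrows three ideas. The first is to write the heat flow as a Gaussian average of the wave flow \cite{Kan}. The second is to continue a Borel transform by conformal mapping \cite{LZ}. The third is the numerical range calculus of Crouzeix and Palencia \cite{CP}. What we add is a uniform estimate for polynomials in $\A$ (Proposition~\ref{prop:spectral}), which needs neither a semigroup nor a regularity theory. We combine it with an almost analytic cutoff, which handles asymmetric jumps of any index below $2$.

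\subsection{Terminology}

A \emph{diffusion} is a jump-diffusion without jumps. A process on $\R^d$ is \emph{non-degenerate} if its covariance matrix is uniformly positive definite. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The state space $S$ is either $\R^d$ or a compact convex subset of $\R^d$ with non-empty interior. For $r>0$ put
$$S_r:=\{z\in\C^d\colon\dist(z,S)<r\}.$$
Let $\Hc_r$ be the space of bounded holomorphic functions on $S_r$, with the supremum norm $\|\cdot\|_r$. An element of $\Hc_r$ is determined by its values on any open subset of $S$. For a matrix valued function $a$ we write $\dv a:=(\sum_j\partial_ja_{ij})_i$.

\subsection{Jump-diffusion processes}

As in \cite{CPS}, we consider operators
$$\A f(x)=\nabla f(x)^\top b(x)+\frac12\operatorname{Tr}\big(a(x)\nabla^2f(x)\big)+\int\big(f(x+\xi)-f(x)-\nabla f(x)^\top\xi\big)K(x,d\xi)$$
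on $S$, where $a(x)$ is positive semidefinite and $K(x,\cdot)$ is a measure on $(S-x)\setminus\{0\}$ which integrates $|\xi|\wedge|\xi|^2$. A \emph{jump-diffusion with generator $\A$} is a c\`adl\`ag $S$-valued process $X$ such that
\begin{equation}\label{eq:mart}
f(X_t)-f(X_0)-\int_0^t\A f(X_s)\,ds
\end{equation}
is a local martingale for all bounded $f\in C^2(\R^d)$. This then holds for $f\in\Hc_r$, and \eqref{eq:mart} is a martingale if $\A f$ is bounded. We assume neither uniqueness in law nor the Markov property.

\subsection{The damping factors}\label{sec:weights}

Fix once and for all an even function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and vanishing outside $[-2,2]$, such that
\begin{equation}\label{eq:chi}
|\chi^{(n)}|\le C^{n+1}M_n,\qquad M_n:=\big(n\log^2(n+2)\big)^n,\quad M_0:=1
\end{equation}
(see Proposition~\ref{prop:tools}\eqref{it:cutoff}). For $\rho>0$ the map
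$$z(s):=\tanh\frac{\pi s}{4\rho}$$
sends the strip $|\Im s|<\rho$ onto the unit disc, with inverse $s=\frac{2\rho}\pi\log\frac{1+z}{1-z}$. Expanding the even powers of the inverse gives
$$s^{2n}=\sum_{j\ge n}\sigma_{n,j}\,z(s)^{2j},\qquad\sigma_{n,j}\ge0.$$

\begin{definition}
Let $W$ be a one-dimensional Brownian motion, $N\ge2$ and $R:=\frac{\rho}{2\pi}\log N$. For $t\ge0$ set
$$p^\rho_{N,t}(\lambda):=\sum_{n=0}^N\frac{(2\lambda)^n}{(2n)!}\,\E\Big[\chi(W_t/R)\sum_{j=n}^N\sigma_{n,j}\,z(W_t)^{2j}\Big].$$
For $N\ge16$ and $t>0$, the \emph{damping factors} $\theta_{N,n}(t)$ are defined by
$$p_{N,t}(\lambda):=p^{\rho_N}_{N,t}(\lambda)=\sum_{n=0}^N\theta_{N,n}(t)\frac{(t\lambda)^n}{n!},\qquad\rho_N:=\frac1{\log\log N}.$$
\end{definition}

The expectation in the first display lies between $0$ and $\E[W_t^{2n}]=t^n(2n)!/(2^nn!)$. Hence $\theta_{N,n}(t)\in[0,1]$. Note also that $p^\rho_{N,0}=1$ and that the coefficients of $p^\rho_{N,t}$ are continuously differentiable in $t\ge0$.

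\section{Admissible holomorphic jump-diffusions}\label{sec:holo}

\subsection{Characteristics of admissible jump-diffusions}

\begin{definition}\label{def:adm}
The generator $\A$, and every jump-diffusion with this generator, is called \emph{admissible} if the following conditions hold.
\begin{enumerate}[({A}1)]
\item There are $r_0,C_0>0$ such that, for $0<r'<r\le r_0$ and $f\in\Hc_r$, the function $\A f$ extends to an element of $\Hc_{r'}$ with
$$\|\A f\|_{r'}\le C_0(r-r')^{-2}\|f\|_r.$$
\item There are $C_1>0$, $p\ge0$, $\beta\in[\frac12,1)$ and measures $(m_y)_{y\in S}$ on $S$ with
$$m_y(S)\le C_1,\qquad m_y\ge C_1^{-1}\big(1\wedge\dist(x,S^c)\big)^p\,dx\quad\text{on }\{x\in S\colon|x-y|\le1\},$$
such that, for all $y\in S$, $r\le r_0$ and $f\in\Hc_r$ with $\int|f|^2dm_y=1$,
$$\int(\A f)\bar f\,dm_y\in\Lambda:=\big\{\lambda\in\C\colon\dist(\lambda,(-\infty,0])\le C_1(1+|\lambda|)^\beta\big\}.$$
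\end{enumerate}
\end{definition}

Condition (A1) is a quantitative form of the holomorphic property of \cite{CPS}. Condition (A2) says that $\A$ is symmetric up to terms of lower order. The next result, proved in Appendix~\ref{app:examples}, gives sufficient conditions on the characteristics.

\begin{proposition}\label{prop:examples}
Suppose that the entries of $a$ and $b$ belong to $\Hc_{r_0}$. Then $\A$ is admissible in each of the following cases.
\begin{enumerate}[(i)]
\item\label{it:ell} $S=\R^d$, $a$ is uniformly positive definite, and $K(x,d\xi)=\kappa(x,\xi)F(d\xi)$, where
$$\sup_\xi\|\kappa(\cdot,\xi)\|_{r_0}<\infty,\qquad\int_{|\xi|\le1}|\xi|^\alpha F(d\xi)+\int_{|\xi|>1}|\xi|^dF(d\xi)<\infty$$
for some $\alpha\in[1,2)$.
\item\label{it:deg} $S=\R^d$, $K$ is as in \eqref{it:ell} with $F$ finite, and
$$\Big|\eta^\top\Big(b(x)-\frac12\dv a(x)-\int\xi K(x,d\xi)\Big)\Big|^2\le C\,\eta^\top a(x)\eta,\qquad x,\eta\in\R^d.$$
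\item\label{it:cpt} $S$ is compact, $K=0$ and $\A=\A_0+v^\top a\nabla$ with $v$ bounded. Here
$$\int(\A_0f)\bar f\,dm=-\frac12\int\nabla\bar f^\top a\nabla f\,dm,\qquad f\in C^2(\R^d),$$
for some finite measure $m\ge c\dist(x,S^c)^p\,dx$ on $S$.
\end{enumerate}
\end{proposition}

\subsection{Examples of admissible jump-diffusions}

\begin{example}
A neural SDE whose coefficients are networks with at least one hidden layer and $\tanh$ activations satisfies \eqref{it:ell} as soon as it is non-degenerate. Its coefficients are in general not entire, but they are bounded and holomorphic in a thin strip. One may add tempered stable jumps whose upward and downward intensities are different nonnegative elements of $\Hc_{r_0}$.
\end{example}

\begin{example}
Let $V_1,\dots,V_l$ be real vector fields and $c_1,\dots,c_l$ real functions on $\R^d$, with all components in $\Hc_{2r_0}$. Then $\A=\frac12\sum_jV_j^2+\sum_jc_jV_j$ satisfies \eqref{it:deg}, because
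$$a=\sum_jV_jV_j^\top,\qquad b-\frac12\dv a=\sum_j\Big(c_j-\frac12\dv V_j\Big)V_j.$$
No bracket condition is needed.
\end{example}

\begin{example}
Let $S$ be the unit simplex and $x_0:=1-x_1-\dots-x_d$. Consider the Wright--Fisher diffusion with
$$a(x)=\gamma(x)\big(\operatorname{diag}(x)-xx^\top\big),\qquad b_i(x)=\frac{\gamma(x)}2\Big(\mu_i-x_i\sum_{j=0}^d\mu_j\Big)+(a(x)v(x))_i.$$
Here $\mu_0,\dots,\mu_d>0$ are mutation rates, $\gamma>0$ is a resampling rate, and $v$ describes frequency dependent selection. If $\gamma$ and $v$ are real analytic near $S$, then \eqref{it:cpt} holds with $m=\gamma^{-1}\prod_{i=0}^dx_i^{\mu_i-1}dx$. The field $v$ need not be a gradient.
\end{example}

\subsection{The summed holomorphic formula}

\begin{theorem}\label{th:main}
Let $X$ be an admissible jump-diffusion with $X_0=x_0$, and fix $r\in(0,r_0]$ and $T>0$. There are constants $\rho_0\in(0,1]$, $R_0\ge1$ and $C,M>0$, independent of $x_0$, with the following property. If $\rho\le\rho_0$ and $\rho\log N\ge2\pi R_0$, then
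\begin{equation}\label{eq:main}
\big|\E[f(X_t)]-p^\rho_{N,t}(\A)f(x_0)\big|\le CN^M\exp\Big(-\frac{\rho^2\log^2N}{240\,T}\Big)\|f\|_r
\end{equation}
for all $f\in\Hc_r$ and $t\in[0,T]$. In particular, for some $c>0$,
$$\E[f(X_t)]=\sum_{n=0}^N\theta_{N,n}(t)\frac{t^n}{n!}\A^nf(x_0)+O\Big(\exp\Big(-c\Big(\frac{\log N}{\log\log N}\Big)^2\Big)\|f\|_r\Big),$$
uniformly in $t\in(0,T]$ and $x_0\in S$.
\end{theorem}

The proof separates the process from the weights. For $C_2\ge1$ and $\gamma\in[0,1)$ consider the region
$$\Cc:=\{k\in\C\colon|\Im k|\le C_2(1+|k|)^\gamma\},$$
which contains the closed unit disc. Take $\gamma=2\beta-1$ and $C_2$ so large that every $\lambda\in\Lambda$ equals $-k^2/2$ for some $k\in\Cc$. This is possible because large elements of $\Lambda$ have negative real part, and for them $|\Im k|\le\sqrt2\,|\Im\lambda|/|k|$. For $\varrho>0$ and a function $q$ of one variable put
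$$[q]_\varrho:=\sup_{k\in\Cc}|q(-k^2/2)|\,e^{-\varrho|k|}.$$
The first proposition bounds polynomials in the generator by this scalar quantity. The second says that $p^\rho_{N,t}$ almost solves the scalar equation $\partial_tp=\lambda p$. They are proved in Appendices~\ref{app:spectral} and~\ref{app:scalar}.

\begin{proposition}\label{prop:spectral}
Let $\A$ be admissible and $r\in(0,r_0]$. There is $\varrho>0$ such that, for every $\nu\in\N_0^d$, there are $C,M>0$ with
$$\sup_S\big|\partial^\nu\big(q(\A)f\big)\big|\le CN^M[q]_\varrho\|f\|_r$$
for all $N\ge1$, all polynomials $q$ of degree at most $N$, and all $f\in\Hc_r$.
\end{proposition}

\begin{proposition}\label{prop:scalar}
Fix $\Cc$ and $\varrho,T>0$, and let $\rho_0:=1\wedge\frac\varrho2$. There are $R_0\ge1$ and $C>0$ such that, for $\rho\le\rho_0$ and $\rho\log N\ge2\pi R_0$, the polynomials
$$q_t(\lambda):=\partial_tp^\rho_{N,t}(\lambda)-\lambda p^\rho_{N,t}(\lambda)$$
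satisfy
$$[q_t]_\varrho\le C\exp\Big(-\frac{\rho^2\log^2N}{240\,T}\Big),\qquad t\in[0,T].$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $u(t,\cdot):=p^\rho_{N,t}(\A)f$. By (A1) this is a linear combination of finitely many elements of $\Hc_{r/2}$, with coefficients of class $C^1$ in $t$. Moreover,
$$u(0,\cdot)=f,\qquad\partial_tu-\A u=q_t(\A)f.$$
The martingale property of \eqref{eq:mart} shows that $s\mapsto\E[u(t-s,X_s)]$ is absolutely continuous, and that
$$\E[f(X_t)]-u(t,x_0)=-\int_0^t\E\big[q_{t-s}(\A)f(X_s)\big]\,ds.$$
Since $q_{t-s}$ has degree at most $N+1$, the two propositions give \eqref{eq:main}. For large $N$ the value $\rho=\rho_N$ satisfies both restrictions, and $\log N=o(\rho_N^2\log^2N)$. This gives the second claim.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item If $K=0$, the $N$-th approximation only involves the derivatives of $f$, $a$ and $b$ at the starting point, up to order $2N$.
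\item The theorem applies to every solution of the martingale problem. As $\Hc_r$ contains the functions $x\mapsto e^{iu^\top x}$, all solutions with the same starting point have the same marginal laws.
\item Analyticity of $x\mapsto\E_x[f(X_t)]$ is neither assumed nor obtained. This is why the method also reaches degenerate processes.
\end{enumerate}
\end{remark}

For fixed $\rho\le\rho_0$ the error in \eqref{eq:main} is $O(\exp(-c\log^2N))$. This cannot be improved, even by a nonlinear method designed for Brownian motion alone.

\begin{proposition}\label{prop:lower}
Let $S=\R$, $\A f=f''/2$ and $r,t>0$. For every map $\Psi\colon\C^{N+1}\to\C$,
$$\sup_{\|f\|_r\le1}\big|\E[f(W_t)]-\Psi\big(f(0),\A f(0),\dots,\A^Nf(0)\big)\big|\ge\frac14\,\mathbb P\Big(|W_t|\ge\frac{2r}\pi\log(4N+4)\Big).$$
The right hand side equals $\exp\big(-(\frac{2r^2}{\pi^2t}+o(1))\log^2N\big)$.
\end{proposition}

\begin{proof}
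The function $f(x):=\tanh^{2N+2}(\pi x/(4r))$ satisfies $\|f\|_r\le1$ and $\A^nf(0)=0$ for $n\le N$. Thus $\Psi$ takes the same value for $f$ and $-f$, and one of the two errors is at least $\E[f(W_t)]$. Now $f\ge0$ on $\R$ and $\tanh y\ge1-2e^{-2y}$. Hence $f(x)\ge(1-\frac1{2N+2})^{2N+2}\ge\frac14$ for $|x|\ge\frac{2r}\pi\log(4N+4)$.
\end{proof}

\subsection{Applications}

\subsubsection{The sequence-valued linear equation}

Suppose that $K=0$ and $0\in S$. As in \cite{CPS}, let $L$ be the matrix which maps $(\partial^\nu f(0))_\nu$ to $(\partial^\nu\A f(0))_\nu$. Each row of $L$ has finitely many non-zero entries.

\begin{corollary}\label{cor:ode}
Let $X$ be an admissible diffusion with $X_0=0$. Let $f\in\Hc_r$ with $r\le r_0$, and put $\mathbf u:=(\partial^\nu f(0))_\nu$. Then
$$\mathbf c(t):=\lim_{N\to\infty}p_{N,t}(L)\mathbf u$$
exists componentwise for all $t\ge0$, and
$$\mathbf c(t)=\mathbf u+\int_0^tL\mathbf c(s)\,ds,\qquad\mathbf c(t)_0=\E[f(X_t)].$$
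\end{corollary}

\begin{proof}
We have $p_{N,t}(\lambda)-e^{t\lambda}=\int_0^te^{(t-s)\lambda}q_s(\lambda)\,ds$, and $\Re(-k^2/2)$ is bounded above on $\Cc$. By Proposition~\ref{prop:scalar}, $[p_{N+1,t}-p_{N,t}]_\varrho$ therefore decays faster than any power of $N$, locally uniformly in $t$. By Proposition~\ref{prop:spectral}, all derivatives of $p_{N,t}(\A)f$ converge and all derivatives of $q_t(\A)f$ tend to zero, uniformly on $S$ and locally uniformly in $t$. It remains to differentiate the identity
$$p_{N,t}(\A)f=f+\int_0^t\big(\A p_{N,s}(\A)f+q_s(\A)f\big)\,ds$$
at the origin, let $N\to\infty$, and apply Theorem~\ref{th:main}.
\end{proof}

\subsubsection{Arbitrary degenerate diffusions}

One further limit removes all conditions on the drift and on the rank of $a$.

\begin{corollary}\label{cor:visc}
Let $X$ be a diffusion on $\R^d$ with $X_0=x_0$, such that the entries of $a$ and $b$ belong to $\Hc_{r_0}$. For $f\in\Hc_r$ with $r\le r_0$ and $t\ge0$,
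$$\E[f(X_t)]=\lim_{\eta\downarrow0}\lim_{N\to\infty}p_{N,t}\Big(\A+\frac\eta2\Delta\Big)f(x_0).$$
\end{corollary}

\begin{proof}
As $a$ has bounded second derivatives, $a^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV}. So $X$ has the law of the solution of an SDE with Lipschitz coefficients. Add to this SDE an independent Brownian motion multiplied by $\sqrt\eta$. The new solution $X^\eta$ is admissible by Proposition~\ref{prop:examples}\eqref{it:ell}, so the inner limit is $\E[f(X^\eta_t)]$. Gronwall's lemma gives $\E[|X_t^\eta-X_t|^2]=O(\eta)$.
\end{proof}

\section{Affine-holomorphic jump-diffusions}\label{sec:affine}

\subsection{The summed transform formula}

Let $X$ be admissible and $h\in\Hc_r$. Then $e^h\in\Hc_r$, and Theorem~\ref{th:main} gives
$$\E[e^{h(X_t)}]=\lim_{N\to\infty}\sum_{n=0}^N\theta_{N,n}(t)\frac{t^n}{n!}\A^ne^h(x_0).$$
This holds for complex $h$ and for all $t>0$, whether or not the transform has zeros.

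Now let $X$ be a diffusion started at $0$ and let $h$ be real on $S$. The solution in Corollary~\ref{cor:ode} for $f=e^h$ satisfies $\mathbf c(t)_0>0$, so the corresponding formal power series has a logarithm $\psi(t)$. The chain rule for formal power series shows that
$$\partial_t\psi=e^{-\psi}\A e^\psi=\A\psi+\frac12\nabla\psi^\top a\nabla\psi.$$
Thus the Riccati system of \cite{CPS} has a global componentwise solution, with constant term $\log\E[e^{h(X_t)}]$.

\subsection{Failure of the unsummed formula}

On $S=\R^d$, the affine-holomorphic formula of \cite{CPS} requires the power series $\psi(t)$ to converge everywhere. It then represents the transform as the exponential of an entire function of the starting point. We show that this is impossible.

In case \eqref{it:ell} of Proposition~\ref{prop:examples} the martingale problem has a solution for every starting point $x$ \cite{Str}. We denote the corresponding expectation by $\E_x$.

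\begin{theorem}\label{th:rigid}
Let $\A$ be as in Proposition~\ref{prop:examples}\eqref{it:ell}, and let $h\in\Hc_r$ be real on $\R^d$ and non-constant. Then there is $t_0>0$ with the following property. For every $t\in(0,t_0)$, every non-degenerate line segment in $\C$ contains some $\lambda$ for which
$$\R^d\ni x\mapsto\E_x[e^{\lambda h(X_t)}]$$
is not the exponential of an entire function.
\end{theorem}

The theorem applies to Laplace transforms ($\lambda$ real) and to characteristic functions ($\lambda$ imaginary). Its proof is given in Appendix~\ref{app:rigid}.

\appendix

\section{Proofs of Section~\ref{sec:holo}}

\subsection{Proof of Proposition~\ref{prop:examples}}\label{app:examples}

For the local part of $\A$, condition (A1) follows from Cauchy's estimates. If $S=\R^d$, real translations preserve $S_{r'}$, so
$$|f(z+\xi)-f(z)-\nabla f(z)^\top\xi|\le C(|\xi|\wedge|\xi|^2)(r-r')^{-2}\|f\|_r,\qquad z\in S_{r'},\ \xi\in\R^d.$$
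Hence the jump part is holomorphic on $S_{r'}$ and satisfies the same bound.

We turn to (A2). Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(m_y)$. Let $\|f\|=1$ and $\Ec:=\frac12\int\nabla\bar f^\top a\nabla f\,dm_y\ge0$. It suffices to show that
\begin{equation}\label{eq:form}
|\langle\A f,f\rangle+\Ec|\le C(1+\Ec)^\beta
\end{equation}
for some $\beta\in[\frac12,1)$. Indeed, \eqref{eq:form} implies $1+\Ec\le C(1+|\langle\A f,f\rangle|)$.

In case \eqref{it:cpt} take $m_y=m$. Then \eqref{eq:form} holds with $\beta=\frac12$ by the Cauchy--Schwarz inequality.

In the other two cases take $m_y=w\,dx$ with $w(x):=(1+|x-y|^2)^{-d}$. We have $|\nabla w|\le Cw$, and translation by $\xi$ has norm at most $C(1+|\xi|)^d$ on $L^2(m_y)$. Let $J$ be the jump part of $\A$. Integration by parts gives
$$\langle\A f,f\rangle=-\Ec+\Big\langle\Big(b-\frac12\dv a-\frac12a\nabla\log w\Big)^{\!\top}\nabla f,f\Big\rangle+\langle Jf,f\rangle.$$

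In case \eqref{it:deg} we move the compensator from $J$ to the drift. The drift term is then bounded by $C\sqrt\Ec$, and what remains of $J$ is a bounded operator on $L^2(m_y)$. So \eqref{eq:form} holds with $\beta=\frac12$.

In case \eqref{it:ell} put $D:=1+\|\nabla f\|\le C(1+\Ec)^{1/2}$. The drift term and the jumps with $|\xi|>1$ contribute at most $CD$. For $|\xi|\le1$ let $g:=\bar f\,\kappa(\cdot,\xi)\,w$. Then
$$\int\big(f(x+\xi)-f(x)-\nabla f(x)^\top\xi\big)g(x)\,dx=\int_0^1\!\!\int\nabla f(x)^\top\xi\,\big(g(x-s\xi)-g(x)\big)\,dx\,ds.$$
As $\kappa$ and $\nabla_x\kappa$ are bounded on $\R^d$, we have $\|(g(\cdot-s\xi)-g)/w\|\le C(1\wedge|\xi|D)$. The displayed expression is thus at most
$$C|\xi|D\,(1\wedge|\xi|D)\le C|\xi|^\alpha D^\alpha$$
in modulus. Integrating with respect to $F$ gives \eqref{eq:form} with $\beta=\alpha/2$. \qed

\subsection{Proof of Proposition~\ref{prop:spectral}}\label{app:spectral}

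Choose $\omega\ge0$ with $\Re\lambda\le\omega$ on $\Lambda$. The operators $\A$ and $\omega-\A$ satisfy (A1) with the constant $C_0+\omega r_0^2$. Apply this $n$ times with steps $r/(2n)$, and use $(2n)^{2n}\le e^{2n}(2n)!$. We get
\begin{equation}\label{eq:gevrey}
\|\A^nf\|_{r/2}\vee\|(\omega-\A)^nf\|_{r/2}\le D^n(2n)!\,\|f\|_r,\qquad D:=\frac{e^2(C_0+\omega r_0^2)}{r^2}.
\end{equation}
Set
$$\tau:=(2D)^{-1/2},\qquad\varrho:=\tau/2,\qquad g:=q(\A)f,\qquad\delta:=[q]_\varrho\|f\|_r,$$
and fix $y\in S$. All constants below are independent of $y$.

\medskip\noindent\emph{Step 1: $\|g\|_{L^2(m_y)}\le C\delta$.}
For $J>N$ let
$$P_J(\lambda):=\prod_{j=1}^J\Big(1+\frac{\tau^2(\omega-\lambda)}{\pi^2(j-\frac12)^2}\Big).$$
These are the partial products of $\cosh(\tau\sqrt{\omega-\lambda})$. As a polynomial in $\omega-\lambda$, $P_J$ has nonnegative coefficients, the $n$-th being at most $\tau^{2n}/(2n)!$. Hence \eqref{eq:gevrey} gives
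$$\|P_J(\A)f\|_{r/2}\le2\|f\|_r.$$
On $\Lambda$ every factor of $P_J$ has modulus at least $1$.

Let $E\subseteq L^2(m_y)$ be the span of $f,\A f,\dots,\A^Jf$. Let $B\colon E\to E$ be $\A$ followed by the orthogonal projection onto $E$. Then $B^nf=\A^nf$ for $n\le J$, and by (A2) the numerical range of $B$ lies in $\Lambda$. Therefore
$$g=q(B)f=(q/P_J)(B)\,P_J(B)f=(q/P_J)(B)\,P_J(\A)f.$$
Proposition~\ref{prop:tools}\eqref{it:CP} yields
$$\|g\|_{L^2(m_y)}\le2(1+\sqrt2)\,C_1^{1/2}\,\|f\|_r\,\sup_\Lambda|q/P_J|.$$
The functions $|q/P_J|$ are continuous on $\Lambda$, vanish at infinity and decrease in $J$. By Dini's theorem they converge uniformly to $|q(\lambda)/\cosh(\tau\sqrt{\omega-\lambda})|$.

For $\lambda=-k^2/2\in\Lambda$ we have $\Re(\omega-\lambda)\ge0$, and so
$$\Re\sqrt{\omega-\lambda}\ge\sqrt{|\omega-\lambda|/2}\ge|k|/2-\sqrt\omega.$$
Using the product formula and $|\cosh\zeta|\ge\sinh\Re\zeta$, we obtain
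$$\big|\cosh(\tau\sqrt{\omega-\lambda})\big|\ge\max\big(1,\sinh(\tau\Re\sqrt{\omega-\lambda})\big)\ge ce^{\varrho|k|}.$$
Letting $J\to\infty$ proves the claim.

\medskip\noindent\emph{Step 2: $\|g\|_{r/2}\le e^{CN^2}\delta$.}
Since $\Cc$ contains the closed unit disc, $|q|\le e^\varrho[q]_\varrho$ on $\{|\lambda|\le\frac12\}$. So the $n$-th coefficient of $q$ is at most $2^ne^\varrho[q]_\varrho$ in modulus. The claim follows from \eqref{eq:gevrey}.

\medskip\noindent\emph{Step 3: the pointwise bound.}
Let $Q:=\{x\in S\colon|x-y|\le1\wedge\frac r8\}$. This convex set has diameter at most $2$ and contains a ball whose radius does not depend on $y$. Let $G$ be the Taylor polynomial of $g$ at $y$ of degree $n$. By Cauchy's estimates,
$$\sup_Q|g-G|\le C2^{-n}\|g\|_{r/2}.$$
By Step 2 we can choose $n$ with $|\nu|\le n\le CN^2$ such that the right hand side is at most $C\delta$. Step 1 then gives $\int_Q|G|^2dm_y\le C\delta^2$.

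By Markov's inequality (Proposition~\ref{prop:tools}\eqref{it:markov}), $\sup_Q|\nabla G|\le Cn^2\sup_Q|G|$. Hence $|G|\ge\frac12\sup_Q|G|$ at all points of $Q$ within distance $cn^{-2}$ of a maximum point. By convexity, this set of points contains a ball of radius $c'n^{-2}$. The concentric ball of half that radius has $m_y$-measure at least $c''n^{-2(d+p)}$. It follows that
$$\sup_Q|G|\le Cn^{d+p}\delta.$$
Applying Markov's inequality $|\nu|$ more times gives
$$|\partial^\nu g(y)|=|\partial^\nu G(y)|\le Cn^{d+p+2|\nu|}\delta.$$
Since $n\le CN^2$, the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:scalar}}\label{app:scalar}

Fix $k\in\Cc$, and write $\lambda=-k^2/2$, $R=\frac\rho{2\pi}\log N\ge R_0$ and $\chi_R:=\chi(\cdot/R)$. No constant below depends on $k$, $N$, $\rho$ or $t\in[0,T]$. For real $s$,
$$\cos(ks)=\sum_{n\ge0}\frac{(2\lambda)^ns^{2n}}{(2n)!}=\sum_{j\ge0}e_j\,z(s)^{2j},\qquad e_j:=\sum_{n\le j}\sigma_{n,j}\frac{(2\lambda)^n}{(2n)!}.$$
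With the tail $U(s):=\sum_{j>N}e_jz(s)^{2j}$ we thus have
$$p^\rho_{N,t}(\lambda)=\E\big[\chi_R(W_t)\big(\cos(kW_t)-U(W_t)\big)\big].$$
By It\^o's formula, $q_t(\lambda)=I_1-I_2$, where
$$I_1:=\E\Big[\Big(\tfrac12\partial_s^2-\lambda\Big)\big(\chi_R\cos(k\,\cdot)\big)(W_t)\Big],\qquad I_2:=\E\Big[\Big(\tfrac12\partial_s^2-\lambda\Big)(\chi_RU)(W_t)\Big].$$

\medskip\noindent\emph{Step 1: the tail.}
On the circle $|z|=1-1/N$, the inverse map satisfies $|\Im s|<\rho$ and $|\Re s|\le\frac{2\rho}\pi\log(2N)$. Cauchy's estimate gives
$$|e_j|\le(1-1/N)^{-2j}H,\qquad H:=\exp\big(\rho|k|+\log(2N)\,|\Im k|\big).$$
For real $|s|\le2R$ we have $|z(s)|\le1-e^{-\pi R/\rho}=1-N^{-1/2}$. The first two derivatives of $z(s)^{2j}$ are bounded by $Cj^2\rho^{-2}|z(s)|^{2j-2}$. Moreover $\rho^{-1}\le\log N$, because $R\ge1$. Since $(1-N^{-1/2})/(1-N^{-1})=(1+N^{-1/2})^{-1}$, we get
$$|I_2|\le C(1+|k|^2)\,H\log^2N\sum_{j>N}j^2(1+N^{-1/2})^{-2j}\le C(1+|k|^2)\,H\,N^4e^{-\sqrt N}.$$
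Now use $\rho\le\varrho/2$ and $k\in\Cc$:
$$(1+|k|^2)He^{-\varrho|k|}\le(1+|k|^2)\exp\Big(-\frac\varrho2|k|+C_2\log(2N)(1+|k|)^\gamma\Big)\le C\exp\big(C(\log N)^{\frac1{1-\gamma}}\big).$$
Hence $|I_2|e^{-\varrho|k|}\le Ce^{-\sqrt N/2}$. As $\rho\le1$, this is bounded by the right hand side in the proposition.

\medskip\noindent\emph{Step 2: the cutoff.}
For $t=0$ we have $I_1=0$. For $t>0$ let $\varphi_t$ be the density of $W_t$. As $\cos(k\,\cdot)$ is annihilated by $\frac12\partial_s^2-\lambda$, an integration by parts gives
$$I_1=-\int\Theta(s)\cos(ks)\,ds,\qquad\Theta:=\varphi_t'\chi_R'+\frac12\varphi_t\chi_R''.$$
The function $\Theta$ is supported in $\{R\le|s|\le2R\}$.

If $|s|\ge R$ and $|\zeta-s|\le R/4$, then $\Re\zeta^2\ge R^2/2$. Consequently,
$$|\varphi_t(\zeta)|\le t^{-1/2}e^{-R^2/(4t)}\le Ce^{-R^2/(5T)}.$$
By Cauchy's estimate, $|\varphi_t^{(n)}(s)|\le Ce^{-R^2/(5T)}n!\,(4/R)^n$. The sequence in \eqref{eq:chi} satisfies $n!\le M_n$, $M_jM_{n-j}\le M_n$ and $M_{n+2}\le C^{n+1}M_n$. Leibniz's rule therefore gives
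$$|\Theta^{(n)}|\le Ce^{-R^2/(5T)}(C/R)^nM_n.$$
Integrating by parts $n$ times, we obtain
$$|I_1|\le CR\,e^{-R^2/(5T)}\,e^{2R|\Im k|}\Big(\frac{Cn\log^2(n+2)}{R|k|}\Big)^n,$$
where the last factor is $1$ for $n=0$. Choose $n=\lfloor cR|k|/\log^2(R|k|+2)\rfloor$, with $c$ so small that the fraction is at most $1/e$. This yields
$$|I_1|\le CR\exp\Big(-\frac{R^2}{5T}+2C_2R(1+|k|)^\gamma-\frac{cR|k|}{\log^2(R|k|+2)}\Big).$$

We now take $R_0$ large and use $\gamma<1$. If $|k|\le R$, the second term in the exponent is at most $R^2/(60T)$. If $|k|>R$, then $\log(R|k|+2)\le3\log|k|$, and the last two terms have a negative sum. In both cases
$$|I_1|\le Ce^{-R^2/(6T)}=C\exp\Big(-\frac{\rho^2\log^2N}{24\pi^2T}\Big).$$
Since $24\pi^2<240$, the proof is complete. \qed

\section{Proofs of Section~\ref{sec:affine}}\label{app:rigid}

The first step involves neither time nor the generator.

\begin{lemma}\label{lem:shift}
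Let $(\mu_x)_{x\in\R^d}$ be probability measures on a bounded interval, and put $G(\lambda,x):=\int e^{\lambda y}\mu_x(dy)$. Suppose that $G(\lambda,\cdot)$ extends to an entire function without zeros for each $\lambda$ in a non-degenerate segment $I\subseteq\C$. Then there is a function $m\colon\R^d\to\C$ such that
$$G(\lambda,x)=G(\lambda,0)\,e^{\lambda m(x)},\qquad\lambda\in\C,\ x\in\R^d.$$
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:tools}\eqref{it:cross}, $G$ extends to an entire function on $\C\times\C^d$. The zero set $Z$ of $G(\cdot,0)$ is discrete, because $G(0,0)=1$. For $\lambda\notin Z$ let $\ell(\lambda)\in(0,\infty]$ be the radius of the largest open ball around the origin of $\C^d$ in which $G(\lambda,\cdot)$ has no zero.

The set $\{G\ne0\}$ is pseudoconvex. By Proposition~\ref{prop:tools}\eqref{it:hartogs}, the function $-\log\ell$ is subharmonic or identically $-\infty$ on the connected set $\C\setminus Z$. It equals $-\infty$ on the non-polar set $I$, and hence everywhere.

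Thus all zeros of $G$ lie in $Z\times\C^d$. Fix $\lambda_0\in Z$ and write $G=(\lambda-\lambda_0)^jG_1$ with $G_1(\lambda_0,\cdot)\not\equiv0$. Near $\{\lambda_0\}\times\C^d$, the zero set of $G_1$ is contained in a proper analytic subset of this hyperplane. It has codimension at least two, so it is empty. Therefore the functions $G(\cdot,x)$ all have the same zeros, with the same multiplicities. They are of exponential type and equal $1$ at the origin. Hadamard's factorization theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Suppose that the assertion is false. Then there are $t_n\downarrow0$ such that Lemma~\ref{lem:shift} applies to the laws of $h(X_{t_n})$. For real $\lambda$, the martingale property of \eqref{eq:mart} for $f=e^{\lambda h}$ gives
$$\frac1{t_n}\Big(\log\E_x[e^{\lambda h(X_{t_n})}]-\lambda h(x)\Big)\longrightarrow\mathcal R(\lambda,x):=e^{-\lambda h(x)}\A e^{\lambda h}(x).$$
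By the lemma, $\mathcal R(\lambda,x)-\mathcal R(\lambda,0)$ is a limit of linear functions of $\lambda$, and so it is linear. With $\Delta_x(\xi):=h(x+\xi)-h(x)$, it follows that
$$\partial_\lambda^2\mathcal R(\lambda,x)=\nabla h(x)^\top a(x)\nabla h(x)+\int\Delta_x(\xi)^2e^{\lambda\Delta_x(\xi)}K(x,d\xi)$$
does not depend on $x$.

As a function of $\lambda$, this is the Laplace transform of a finite measure with compact support. The mass of that measure at zero is $\nabla h(x)^\top a(x)\nabla h(x)$, which is therefore constant in $x$. A bounded $C^1$ function on $\R^d$ satisfies $\inf|\nabla h|=0$, and $a$ is bounded. So the constant is zero. Since $a$ is positive definite, $h$ is constant, which is a contradiction.
\end{proof}

\section{Classical results used in the proofs}

\begin{proposition}\label{prop:tools}
\begin{enumerate}[(i)]
\item\label{it:CP} \textbf{Crouzeix--Palencia inequality} \cite{CP}.
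Let $B$ be an operator on a finite dimensional Hilbert space, with numerical range $W(B)=\{\langle Bv,v\rangle\colon\|v\|=1\}$. If $g$ is holomorphic near $W(B)$, then
$$\|g(B)\|\le(1+\sqrt2)\sup_{W(B)}|g|.$$

\item\label{it:markov} \textbf{Markov's inequality} \cite{Wil}.
Let $Q\subseteq\R^d$ be a compact convex set which contains a ball of radius $c$. Every real polynomial $G$ of degree $n$ satisfies
$$\sup_Q|\nabla G|\le\frac{2n^2}c\sup_Q|G|.$$
For complex polynomials the same holds with a factor $2$ on the right.

\item\label{it:cutoff} \textbf{Almost analytic cutoffs} \cite[Theorem 1.3.5]{Hor}.
Let $a_0\ge a_1\ge\dots>0$ have finite sum $A$. Then there is a smooth probability density $\phi$, supported in $[0,A]$, with $|\phi^{(n)}|\le2^n/(a_0\cdots a_n)$. Take $a_n=c/((n+1)\log^2(n+2))$ with $c$ such that $A\le1$. Then $\chi(s):=\int_{|s|-1}^\infty\phi(y)\,dy$ has the properties required in Section~\ref{sec:weights}.

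\item\label{it:cross} \textbf{Cross theorem} (Siciak, Zahariuta; see \cite{JP}).
Let $I\subseteq\C$ be a non-degenerate segment, and let $G$ be a function on $(\C\times\R^d)\cup(I\times\C^d)$. Suppose that $G(\cdot,x)$ is entire for $x\in\R^d$ and that $G(\lambda,\cdot)$ is entire for $\lambda\in I$. Then $G$ extends to an entire function on $\C\times\C^d$.

\item\label{it:hartogs} \textbf{Hartogs radius} \cite[Section 2.6]{Hor2}.
Let $\Omega\subseteq\C\times\C^d$ be pseudoconvex. For $(\lambda,0)\in\Omega$ let $\ell(\lambda)$ be the supremum of all $\ell$ with $\{\lambda\}\times\{|z|<\ell\}\subseteq\Omega$. On each component of its domain, $-\log\ell$ is subharmonic or identically $-\infty$.
\end{enumerate}
\end{proposition}

\end{document}
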